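\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\title{Incentive-Compatible Diffusion via a Random Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babichenko, Dean and Tennenholtz introduced the Two Path mechanism for
selecting an influential vertex of a network in an incentive-compatible way.
On a forest with $n$ vertices and $s$ sinks it achieves expected influence at
least $0.09\,n/s$, and an analytic variant achieves $0.07\,n/s$ on monotone
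directed acyclic graphs (DAGs). We derive both theorems, with the better
constant $1/8$, from one short observation: the second random path can be
replaced by a uniformly random number. The exact ratio $1.5$ on trees follows
from a symmetry among three random vertices. The same threshold argument yields
a mechanism for all DAGs, with no monotonicity assumption.
\end{abstract}

\section{Introduction}

Suppose that a prize is to be given to an influential user of a social
network, and that the links of the network are reported by the users
themselves. A user who drops her links lowers the influence of her rivals, so
the rule that selects the most influential user can be manipulated. Babichenko,
Dean and Tennenholtz~\cite{BDT18} proposed instead to draw two random paths and
to select their first intersection, repeating the draw if they do not meet.
They proved that this \emph{Two Path} mechanism is incentive compatible on DAGs
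and bounded its performance on trees and forests. They then extended the forest
bound to monotone DAGs, using a mechanism given by a formula.

A small example shows the idea of our proof. In the directed path
\[ v_1\to v_2\to\cdots\to v_n, \]
the vertex $v_i$ has influence $i$. Two random paths first meet at the later of
their starting points. Thus the second path serves only as a uniformly random
threshold: we walk along the first path until the influence reaches that
threshold. It turns out that this description gives the correct distribution in
every forest, and that in a monotone DAG it gives exactly the weights in the
formula of~\cite{BDT18}. The lower bound is then immediate, because a uniform
threshold is rarely small.

The paper proceeds as follows. Proposition~\ref{prop:ic} gives incentive
compatibility, and Theorem~\ref{thm:tree} gives the ratio $1.5$ on trees.
Theorems~\ref{thm:forest} and~\ref{thm:dag} are the main results
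of~\cite{BDT18}, for the same mechanisms, with $0.09$ and $0.07$ both replaced
by $1/8$. Both follow from Lemma~\ref{lem:threshold}, and
Remark~\ref{rem:constant} raises the constant to $0.225$.
Theorem~\ref{thm:general} obtains the same guarantee on all DAGs with a
modified mechanism. The proofs use no outside results.

\subsection{Related work}

\subsubsection{Incentive-compatible selection}
Selection by nominations was studied by Alon et al.~\cite{AFPT11} and by
Holzman and Moulin~\cite{HM13}. Our model, the mechanisms of
Sections~\ref{sec:2p} and~\ref{sec:dag}, and the statement of
Lemma~\ref{lem:cut} come from~\cite{BDT18}. So does the idea of estimating a
vertex's selection probability from a single round.

The performance proofs in~\cite{BDT18} have three stages. An edge-switching
computation shows that the path is the worst tree. The forest bound applies
this to each tree, splits the roots into two classes, and estimates each class
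separately. The DAG bound adds an induction on the progeny before repeating
these estimates. None of these stages is needed here. In particular, our forest
bound does not depend on the tree bound.

Later papers designed other mechanisms. Babichenko, Dean and
Tennenholtz~\cite{BDT20} obtained a $1/\ln 16$ fraction of the maximal
influence on every forest, which is a stronger guarantee than Two Path offers.
Zhang, Zhang and Zhao~\cite{ZZZ21} and Zhao, Zhang and Zhao~\cite{ZZZ23}
maximize progeny in DAGs when users can only hide edges. These results do not
bound the performance of Two Path or of its analytic variant, and we know of no
proof of those bounds other than the original one.

\subsubsection{Thresholds and triples}
Writing a number in $[0,1]$ as the probability that it exceeds a uniform
threshold is a standard device. The closest argument we know in this area is
in~\cite{BDT20}, where a vertex receives probability according to the interval
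between its progeny and that of its largest follower, and these intervals
telescope along a path.

The constant $2/3$ for trees has a counterpart in hierarchical clustering.
Dasgupta~\cite{Das16} showed that in a binary tree with $n$ leaves, the number
of leaves under the lowest common ancestor, summed over pairs of leaves, is
$(n^3-n)/3$. Wang and Wang~\cite{WW18} interpret such sums by counting triples.
Our proof of Theorem~\ref{thm:tree} adapts that count.

\section{The model}

\subsection{Networks and influence}

Let $G=(V,E)$ be a directed graph on $n$ vertices, where $(u,v)\in E$ means
that $u$ follows $v$. Write $N(v)$ for the set of followers of $v$ and $d(v)$
for its out-degree. A \emph{sink} is a vertex with $d(v)=0$. Let $S$ be the set
of sinks, and let $s=|S|$.

A \emph{random path} $P$ starts at a uniformly random vertex and repeatedly
takes a uniformly random out-edge, until it reaches a sink or revisits a
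vertex. The \emph{influence} $I(v)$ is given by
\[ p(v)=\Pr(v\in P),\qquad I(v)=n\,p(v). \]
This is the random-path form of the definition in~\cite{BDT18}.

\begin{definition}
A DAG is \emph{monotone} if $I(u)<I(v)$ for every edge $(u,v)$. It is a
\emph{forest} if all out-degrees are at most one, and a \emph{tree} if it is a
forest with one sink.
\end{definition}

In a forest, $I(v)$ counts the vertices whose path visits $v$, so every forest
is monotone.

In a DAG, $P$ uses the edge $(u,v)$ with probability $p(u)/d(u)$. Its last
vertex $R$ equals the sink $r$ with probability $p(r)$. For a DAG we define
\begin{align}
Z=Z(G)&=\sum_{r\in S}p(r)^2=\EE[p(R)]\ \ge\ \frac1s, \label{eq:Z}\\
Z(v)&=p(v)^2-\sum_{u\in N(v)}\frac{p(u)^2}{d(u)}. \label{eq:Zv}
\end{align}
The inequality in~\eqref{eq:Z} holds because $\sum_{r\in S}p(r)=1$.

\subsection{Mechanisms}

A \emph{mechanism} $\M$ assigns to each graph a distribution on
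$V\cup\{\emptyset\}$, where $\emptyset$ means that nobody is selected. We write
$\EE[\M]=\sum_v I(v)\Pr(\M=v)$ and $I^*=\max_v I(v)$.

\begin{definition}
A mechanism is \emph{incentive compatible} (IC) in a family of graphs if, in
every graph of the family, no vertex can raise its selection probability by
changing its out-edges. The changed graph may lie outside the family. The
\emph{approximation ratio} is the supremum of $I^*/\EE[\M]$ over the family.
\end{definition}

\section{The Two Path mechanism}\label{sec:2p}

The mechanism $\M_{2p}$ starts with all vertices unmarked and repeats the
following round.
\begin{enumerate}
\item Draw two independent random paths $P_1,P_2$.
\item If they meet, let $z$ be the first vertex of $P_1$ that lies on $P_2$.
Stop, and return $z$ if it is unmarked and $\emptyset$ otherwise.
\item If they do not meet, mark their vertices. If all vertices are now marked,
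stop and return $\emptyset$.
\end{enumerate}

Fix a vertex $v$ and consider one round. Let $A_v$ be the event that the paths
meet and $z=v$. Let $B_v\supseteq A_v$ be the event that the paths meet or one
of them visits $v$. A round outside $B_v$ neither stops the mechanism nor marks
$v$, while a round in $B_v$ does one or the other. Hence $v$ is selected
exactly when the first round in $B_v$ lies in $A_v$. So in every graph,
\begin{equation}\label{eq:ratio}
\Pr(\M_{2p}=v)=\frac{\Pr(A_v)}{\Pr(B_v)}.
\end{equation}

\begin{proposition}\label{prop:ic}
$\M_{2p}$ is IC in the family of DAGs.
\end{proposition}
\begin{proof}
Let $C_v$ be the event that both paths visit $v$ and their portions before $v$
are disjoint. Both $B_v$ and $C_v$ are decided by the paths stopped at $v$, so
their probabilities do not depend on the out-edges of $v$. In every graph
$A_v\subseteq C_v$. In a DAG $A_v=C_v$, because a vertex before $v$ on $P_1$
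and after $v$ on $P_2$ would lie on a cycle. The true out-edges therefore
maximize~\eqref{eq:ratio}.
\end{proof}

\subsection{Two Path on trees}

\begin{theorem}\label{thm:tree}
On every tree, $\EE[\M_{2p}]\ge\frac23 I^*$. The approximation ratio in the
family of trees is exactly $1.5$.
\end{theorem}
\begin{proof}
Let $x\vee y$ be the first common vertex of the paths from $x$ and $y$, and let
$T_v$ be the set of vertices whose path visits $v$. Take $x,y,w$ independent
and uniform. The mechanism stops in its first round, so
\[ \EE[\M_{2p}]=\EE|T_{x\vee y}|=n\Pr(w\in T_{x\vee y}). \]
The three events
\[ w\notin T_{x\vee y},\qquad x\notin T_{y\vee w},\qquad y\notin T_{w\vee x} \]
are equally likely. They are also pairwise disjoint. For instance, $x\vee y$
and $y\vee w$ both lie on the path from $y$, so the subtree of the later one
contains all of $x,y,w$. Each event thus has probability at most $1/3$, and
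$\EE[\M_{2p}]\ge 2n/3=2I^*/3$.

On a directed path, the selected influence is the maximum of two independent
uniform elements of $\{1,\dots,n\}$. Its mean is $(2/3+o(1))n$, so the ratio is
tight.
\end{proof}

\subsection{Two Path on forests}

\begin{theorem}\label{thm:forest}
On every forest, $\EE[\M_{2p}]\ge n/(8s)$.
\end{theorem}

Following~\cite{BDT18}, call a graph \emph{$\alpha$-balanced} if
$n/s\ge\alpha I^*$.

\begin{corollary}
The approximation ratio of $\M_{2p}$ on $\alpha$-balanced forests is at most
$8/\alpha$.
\end{corollary}

The theorem rests on the following lemma, which we state for monotone DAGs so
that it serves the next section too.

\begin{lemma}\label{lem:threshold}
Let $G$ be a monotone DAG.
\begin{enumerate}
\item[(a)] The numbers $Z(v)$ are non-negative, and their sum is $Z$.
\item[(b)] If $\Pr(\M=v)\ge \dfrac{Z(v)}{Z+2p(v)}$ for every $v$, then
$\EE[\M]\ge \dfrac{nZ}{8}\ge\dfrac{n}{8s}$.
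\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
In a forest, two paths coincide once they meet. So $A_v$ says that both paths
visit $v$ but do not both visit the same follower of $v$, and
$\Pr(A_v)=Z(v)$. The paths meet exactly when they end at the same sink, so
$\Pr(B_v)\le Z+2p(v)$. Now apply~\eqref{eq:ratio} and
Lemma~\ref{lem:threshold}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Draw a random path $P$ and an independent uniform $\theta\in[0,1]$. Let
\begin{equation}\label{eq:X}
X=\text{the first vertex of $P$ with } p(X)\ge\theta,
\end{equation}
with $X=\emptyset$ if there is none.

(a) The event $\{v\in P,\ \theta\le p(v)\}$ has probability $p(v)^2$. Since $p$
increases along $P$, we obtain $\{X=v\}$ from it by removing the sub-events
\[ \{P\text{ uses }(u,v),\ \theta\le p(u)\},\qquad u\in N(v). \]
These are disjoint and have probabilities $p(u)^2/d(u)$. Hence
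\[ \Pr(X=v)=Z(v),\qquad\text{and}\qquad
   \sum_v Z(v)=\Pr(X\ne\emptyset)=\Pr(\theta\le p(R))=Z. \]

(b) The event $\{X\ne\emptyset,\ \theta\ge Z/2\}$ has probability at least
$Z-Z/2$. On this event $p(X)\ge Z/2$, that is, $p(X)/(Z+2p(X))\ge1/4$.
Therefore
\[
\frac{\EE[\M]}{n}\ \ge\ \sum_v\Pr(X=v)\,\frac{p(v)}{Z+2p(v)}
\ \ge\ \frac Z2\cdot\frac14 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constant}
Using all thresholds improves the constant. For every $t\in[0,Z]$ we have
$\Pr(X\ne\emptyset,\ p(X)\ge t)\ge Z-t$. With the increasing function
$g(t)=t/(Z+2t)$, this gives
\[
\frac{\EE[\M]}{n}\ge\int_0^Z g'(t)(Z-t)\,dt
=\Big(\frac12-\frac{\ln3}{4}\Big)Z>0.225\,Z .
\]
So $1/8$ may be replaced by $0.225$ in all our results.
\end{remark}

\section{The analytic mechanism on monotone DAGs}\label{sec:dag}

Let $G_v$ be $G$ with the out-edges of $v$ deleted, and put $Z_v=Z(G_v)$, as
in~\eqref{eq:Z}. On a monotone DAG, the analytic mechanism of~\cite{BDT18} is
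given by
\begin{equation}\label{eq:MA}
\Pr(\M_{2p}^A=v)=\frac{Z(v)}{Z_v+2p(v)},
\end{equation}
with the remaining probability going to $\emptyset$. On every other graph it
returns $\emptyset$.\footnote{In~\cite{BDT18} the coefficient $1/d(u)$
of~\eqref{eq:Zv} is printed as $I(v,u)$, the probability that a walk from $u$
visits $v$. The two agree when the edge $(u,v)$ is the only path from $u$ to
$v$. The edge weight $1/d(u)$ is the intended meaning: the identities
$\sum_v Z(v)=Z$ and $\sum_{u\in N(v)}I(v,u)I(u)=I(v)-1$ used there require it.
The other reading does not define a distribution. Take the edges
$(a,b),(a,v),(b,v),(b,w),(v,w)$, and attach nine leaves to $a$ and five to $b$.
The influences of $a,b,v,w$ are $10,11,11.5,18$, so the graph is monotone, but
$n^2Z(v)$ would be $11.5^2-\frac34\cdot10^2-\frac12\cdot11^2<0$.}

\begin{theorem}\label{thm:dag}
$\M_{2p}^A$ is well defined and IC in the family of monotone DAGs. On every
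monotone DAG, $\EE[\M_{2p}^A]\ge n/(8s)$.
\end{theorem}

We only need to compare the denominator of~\eqref{eq:MA} with $Z$.

\begin{lemma}\label{lem:cut}
In a monotone DAG, $0\le Z-Z_v\le 2p(v)$ for every vertex $v$.
\end{lemma}
\begin{proof}
Let $P'$ be $P$ stopped at $v$, so that $P'$ is a random path in $G_v$. Let
$R'$ be its last vertex, and let $p'(u)=\Pr(u\in P')$. Since $P'\subseteq P$,
with equality when $v\notin P$,
\begin{equation}\label{eq:pprime}
p(u)-p(v)\le p'(u)\le p(u)\qquad\text{for all }u.
\end{equation}
By~\eqref{eq:Z}, $Z-Z_v$ is the mean of $D=p(R)-p'(R')$. Monotonicity gives
$p'(R')\le p(R')\le p(R)$, so $D\ge0$. If $v\notin P$, then $R'=R$ and
$D\le p(v)$. The event $v\in P$ has probability $p(v)$, and on it $D\le1$.
Hence $\EE[D]\le2p(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
By Lemmas~\ref{lem:threshold}(a) and~\ref{lem:cut},
\[ 0\le\frac{Z(v)}{Z+2p(v)}\le\Pr(\M_{2p}^A=v)\le\frac{Z(v)}{Z}. \]
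The upper bounds sum to one, so the mechanism is well defined. The lower bounds
give $\EE[\M_{2p}^A]\ge n/(8s)$, by Lemma~\ref{lem:threshold}(b).

As long as the graph stays acyclic, the out-edges of $v$ affect neither $G_v$
nor the influence of $v$ and of the vertices with a path to $v$. Thus a
deviation of $v$ either leaves~\eqref{eq:MA} unchanged or makes the mechanism
return $\emptyset$.
\end{proof}

\section{A mechanism for all DAGs}

The random vertex $X$ in~\eqref{eq:X} is defined in any DAG, and monotonicity
was used to identify its distribution with the weights $Z(v)$. We can dispense
with monotonicity by using that distribution directly. Put
\[ W=W(G)=\Pr(X\ne\emptyset)=\EE\Big[\max_{u\in P}p(u)\Big]\ \ge\ Z . \]
On a DAG, define the \emph{threshold mechanism} by
\[ \Pr(\M_{th}=v)=\frac{\Pr(X=v)}{W(G_v)+2p(v)}. \]
It returns $\emptyset$ with the remaining probability, and on every graph that
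has a cycle.

\begin{theorem}\label{thm:general}
$\M_{th}$ is well defined and IC in the family of DAGs. On every DAG,
$\EE[\M_{th}]\ge n/(8s)$.
\end{theorem}
\begin{proof}
Take $P'$ and $p'$ as in the proof of Lemma~\ref{lem:cut}, and let
$D=\max_P p-\max_{P'}p'$. Inequality~\eqref{eq:pprime} holds in any DAG. It
shows that $0\le D\le1$, and that $D\le p(v)$ when $v\notin P$. Taking means
gives $0\le W-W(G_v)\le2p(v)$, and so
\[ \frac{\Pr(X=v)}{W+2p(v)}\le\Pr(\M_{th}=v)\le\frac{\Pr(X=v)}{W}. \]
The upper bounds sum to one. The event $\{X\ne\emptyset,\ \theta\ge W/2\}$ has
probability at least $W/2$, and on it $p(X)/(W+2p(X))\ge1/4$. The lower bounds
therefore give $\EE[\M_{th}]\ge nW/8\ge n/(8s)$.

Finally, $\Pr(X=v)$ is determined by the law of $P$ stopped at $v$ and by the
influence of $v$ and of the vertices with a path to $v$. A deviation of $v$
that keeps the graph acyclic changes none of these, and does not change $G_v$.
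Any other deviation gives $v$ probability zero.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFPT11}
N.~Alon, F.~Fischer, A.~D.~Procaccia and M.~Tennenholtz.
Sum of us: Strategyproof selection from the selectors.
TARK 2011. arXiv:0910.4699.

\bibitem{BDT18}
Y.~Babichenko, O.~Dean and M.~Tennenholtz.
Incentive-compatible diffusion.
WWW 2018. arXiv:1805.08013.

\bibitem{BDT20}
Y.~Babichenko, O.~Dean and M.~Tennenholtz.
Incentive-compatible selection mechanisms for forests.
EC 2020. arXiv:2006.00600.

\bibitem{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
STOC 2016. arXiv:1510.05043.

\bibitem{HM13}
R.~Holzman and H.~Moulin.
Impartial nominations for a prize.
\emph{Econometrica} 81 (2013), 173--196.

\bibitem{WW18}
D.~Wang and Y.~Wang.
An improved cost function for hierarchical cluster trees.
2018. arXiv:1812.02715.

\bibitem{ZZZ21}
X.~Zhang, Y.~Zhang and D.~Zhao.
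Incentive compatible mechanism for influential agent selection.
SAGT 2021. arXiv:2107.10612.

\bibitem{ZZZ23}
Y.~Zhao, Y.~Zhang and D.~Zhao.
Incentive-compatible selection for one or two influentials.
IJCAI 2023. arXiv:2306.07707.

\end{thebibliography}

\end{document}
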